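# Learning Optimal Polytrees in Essentially $2^n$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *polytree learning problem*, we are given $n$ variables and $m$ scored candidate parent sets, and we seek a Bayesian network of maximum score whose underlying graph is a forest. An optimal *unrestricted* network can be found with exponential factor $2^n$. For polytrees, the best known factor is the $3^n$ obtained by Grüttemeier, Komusiewicz, and Morawietz in 2021, which has been lowered to $(2+\varepsilon)^n$ only for constant in-degree. We close this gap with an algorithm that runs in $2^{n+O(\sqrt n\log n)}m$ time for arbitrary in-degrees and real scores. The base 2 is optimal under the Log-Set Cover Conjecture. We also compute the weighted sum of all polytrees with $O(n^62^n)$ ring operations, however large $m$ is. For polynomially bounded integer scores, this solves the learning problem in $2^nn^{O(1)}$ time, which is nearly linear in the size of a complete score table. Finally, we lower the base from 3 to 2 for learning Bayesian networks of bounded treewidth.

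## 1 Introduction

Learning the structure of a Bayesian network is a basic optimization problem in machine learning. Each variable has a list of candidate parent sets with scores, and the task is to choose parent sets of maximum total score that form a directed acyclic graph (DAG). Since inference in general networks is intractable, one often requires the network to be a *polytree*, i.e., a DAG whose underlying undirected graph is a forest.

Dasgupta [6] proved that finding an optimal polytree is NP-hard. The first single-exponential algorithm, due to Grüttemeier, Komusiewicz, and Morawietz [8], takes $3^n|I|^{O(1)}$ time, where $n$ is the number of variables and $|I|$ is the input size. In 2026, Harviainen, Sommer, and Sorge [9] obtained $(2+\varepsilon)^n|I|^{O(1)}$ time when the parent sets have constant size, but their bound for the general problem is again $3^n|I|^{O(1)}$. It has therefore remained open whether polytrees can be learned with the same base 2 as unrestricted networks [12, 19].

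We show that they can. Let $m\ge1$ be the number of candidate parent sets, and let $O^*(\cdot)$ hide factors polynomial in $n$ only. Our first algorithm handles real scores in $2^{n+O(\sqrt n\log n)}m$ time. A smaller base would refute the Log-Set Cover Conjecture.

Without a bound on the in-degree, $m$ can be almost $n2^{n-1}$, so the factor $m$ matters as well. Our second algorithm computes the weighted sum of all polytrees with $O(n^62^n)$ ring operations. For polynomially bounded integer scores, it removes both the factor $m$ and the lower-order term in the exponent. On complete score tables, this is unconditionally optimal up to a factor polynomial in $n$. Our third algorithm treats networks of bounded treewidth. All three algorithms are deterministic and use exponential space. Table 1 lists the bounds.

**Table 1.** Previous and new bounds. No bound on the in-degree is assumed for polytrees, and $W\ge2$.

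| Problem | Scores | Previous bound | New bound | Result |
|---|---|---|---|---|
| Optimal polytree | real | $3^n\lvert I\rvert^{O(1)}$ [8, 9] | $2^{n+O(\sqrt n\log n)}m$ | Theorem 1 |
| Sum over all polytrees | ring elements | – | $O(n^62^n)$ operations | Theorem 3 |
| Optimal polytree | integers in $[0,W]$ | $3^n\lvert I\rvert^{O(1)}$ [8, 9] | $O^*(2^nW\log W)$ | Theorem 4 |
| Optimal network of treewidth $\le w$ | real | $3^nn^{w+O(1)}$ [13] | $2^nn^{O(w\log n)}$ | Theorem 5 |

### 1.1 Related results

Optimal tree-shaped networks with at most one parent per variable can be found in polynomial time, starting with the work of Chow and Liu [3]. Meilă and Jaakkola [15] showed how to sum over such networks. Gaspers et al. [7] studied polytrees that are close to this case and gave an $n^{O(n)}$-time algorithm for general polytrees. For networks of treewidth at most $w$, Korhonen and Parviainen [13] proved NP-hardness for every $w\ge2$ and gave the bound in Table 1, which is the best one known to us.

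Our combinatorial algorithms carry one table through the solution tree instead of merging the tables of its subtrees. This principle was used for tree knapsack by Johnson and Niemi [10], for Steiner trees by Vygen [20], and for unordered tree inclusion by Akutsu et al. [1]. Tables indexed by pairs of vertex sets were used for polytrees in [9]. The difficulty with large parent sets is that a single choice may introduce linearly many variables, each of which still needs parents of its own. Section 3 shows how to avoid recording most of them.

Our algebraic algorithm uses the fast subset convolution of Björklund et al. [2]. A direct use of inclusion–exclusion over branching walks, as in Nederlof [16], would evaluate the score table separately for every vertex subset, which costs about $3^n$ on complete tables. We avoid this by factoring a simultaneous substitution into substitutions of one variable at a time. The factorization is an algebraic analogue of the classical decomposition of a local diffeomorphism into maps that change one coordinate each. A related vertex-by-vertex transform, for counting biconnected subgraphs, is folklore in competitive programming.

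### 1.2 Applications

Polytrees support exact inference by message passing [17]. They remain tractable with many parents per variable when the conditional distributions have a compact form such as noisy-OR, so large in-degrees are of independent interest.

The sum in Theorem 3 is the quantity needed for Bayesian model averaging. If the prior and the marginal likelihood factor over the variables, it is the normalizing constant $Z$ of the posterior distribution on polytrees. The posterior probability of an arc is $1-Z'/Z$, where $Z'$ is computed after giving weight zero to every parent set that creates the arc. Hence all arc posteriors can be computed with $O^*(2^n)$ arithmetic operations.

## 2 Definitions and notation

Let $V=\{1,\dots,n\}$ with $n\ge2$. A *family* is a pair $e=(v,D)$ with $v\in V$ and $\emptyset\ne D\subseteq V\setminus\{v\}$. It represents the arcs $u\to v$ for $u\in D$. We call $h(e)=v$ its *head* and write $V(e)=D\cup\{v\}$. The *skeleton* of a set of families is the undirected multigraph on $V$ with one edge for each arc represented. Two parallel edges count as a cycle.

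**Definition 1.** A *polytree* is a set of families with distinct heads whose skeleton is a forest. It lies *inside* $X\subseteq V$ if $V(e)\subseteq X$ for each of its families $e$.

The input is a list $\mathcal F$ of $m$ distinct families, each with a real score $s(e)$. The goal is to find a polytree $\mathcal P\subseteq\mathcal F$ of maximum total score. A vertex that is not a head has no parents and contributes zero. This is the usual model after the score of the empty parent set has been subtracted from all scores of the same variable. Additions and comparisons of real scores take unit time.

The *incidence graph* of $\mathcal P$ is the bipartite graph on $V\cup\mathcal P$ that joins each family $e$ to the vertices of $V(e)$.

**Proposition 1.** The incidence graph of a polytree is a forest.

*Proof.* The edges $\{e,h(e)\}$ form a matching. Contracting them, while keeping parallel edges, gives the skeleton. Such contractions preserve the existence of a cycle. ∎

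**Proposition 2.** Let $\mathcal P$ and $\mathcal P'$ be polytrees inside $X$ and $X'$, respectively. If $|X\cap X'|\le1$ and no vertex is a head in both, then $\mathcal P\cup\mathcal P'$ is a polytree.

*Proof.* The heads are distinct, and the union of two forests with at most one common vertex is a forest. ∎

## 3 A $2^{n+O(\sqrt n\log n)}m$-time algorithm

By Proposition 2, a polytree can be grown one family at a time. It suffices to record the set $S$ of *covered* vertices and the set $T\subseteq S$ of *open* vertices, which may still become heads. However, there are $3^n$ such pairs.

We keep $T$ small as follows. Immediately after adding a family $(v,D)$, we scan $D$ from left to right. If the part of the solution hanging from the current vertex is small, we attach all of it at once. Otherwise, we leave the vertex open. The unscanned vertices are determined by the family and the scan position, and only a few vertices can have large disjoint parts hanging from them.

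Let $q=\lceil\sqrt n\rceil$. For each $X\subseteq V$ with $|X|\le q$, we first compute a maximum-score polytree from $\mathcal F$ inside $X$, and denote its score by $\operatorname{opt}(X)$. An oriented forest on $X$ is specified by declaring each vertex a root or giving its neighbor towards the root and the direction of that edge. There are at most $(2q)^q$ such descriptions. Once $\mathcal F$ is stored in a search tree, this preprocessing therefore takes $n^{O(q)}$ time.

We construct a weighted digraph $\Gamma$ with two kinds of nodes.

- A *main state* is a pair $(S,T)$ with $T\subseteq S\subseteq V$ and $|T|\le q$.
- A *scan state* is a tuple $(S,T,e,p,i)$. Here $(S,T)$ is a main state, $e=(v,D)\in\mathcal F$, $p\in V(e)\subseteq S$, and $0\le i\le|D|$.

In a scan state, $p$ is the vertex at which $e$ was attached, and the first $i$ elements of $D$ have been scanned.

The arcs of $\Gamma$ are listed below. An arc is present only if its target is a state, and its weight is zero unless stated otherwise.

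1. **Start.** $(S,\emptyset)\to(S\cup\{r\},\{r\})$ for $r\notin S$.
2. **Close.** $(S,T)\to(S,T\setminus\{u\})$ for $u\in T$.
3. **Add.** $(S,T)\to(S\cup V(e),\,T\setminus\{h(e)\},\,e,p,0)$ with weight $s(e)$. This requires $V(e)\cap S=\{p\}$, and also $p\in T$ if $p=h(e)$.
4. **Scan.** Consider $(S,T,e,p,i)$ with $e=(v,D)$ and $i<|D|$, and let $u$ be the $(i+1)$-th smallest element of $D$. If $u=p$, there is an arc to $(S,T,e,p,i+1)$. Otherwise, there are arcs of two types:
   - *postponing* $u$ leads to $(S,T\cup\{u\},e,p,i+1)$;
   - *finishing* $u$ with a possibly empty set $R\subseteq V\setminus S$, where $|R|<q$, leads to $(S\cup R,T,e,p,i+1)$ and has weight $\operatorname{opt}(R\cup\{u\})$.
5. **End.** $(S,T,e,p,|D|)\to(S,T)$ for $e=(v,D)$.

The digraph $\Gamma$ is acyclic. Indeed, $S$ never shrinks, and Start and Add enlarge it. A walk without these arcs can only advance one scan, end it, and then shrink $T$.

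The algorithm computes a maximum-weight path in $\Gamma$ that begins at $(\emptyset,\emptyset)$. It returns the families *collected* along the path: the family $e$ for each Add arc, and the stored polytree inside $R\cup\{u\}$ for each finishing arc.

**Lemma 1.** The families collected along any path from $(\emptyset,\emptyset)$ form a polytree whose score is the weight of the path.

*Proof.* We maintain the following three properties.

- (a) The collected families form a polytree inside $S$.
- (b) No vertex of $T$ is a head.
- (c) In a scan state, every unscanned vertex of $D\setminus\{p\}$ lies outside $T$ and is not a head.

Start, Close, End, and skipping $p$ clearly preserve them.

For Add, the head of $e$ is either uncovered or in $T$, so it is not yet a head. Proposition 2 gives (a). Property (b) holds because $h(e)$ is removed from $T$, and (c) holds because the vertices of $D\setminus\{p\}$ were uncovered.

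Postponing preserves (b) by (c), and does not affect the other properties.

When $u$ is finished, the new polytree lies inside a set that meets $S$ only in $u$. By (c), $u$ is not yet a head, so Proposition 2 gives (a). All new heads lie in $R\cup\{u\}$, which contains no open vertex and no vertex that remains to be scanned. Thus (b) and (c) also hold.

Finally, the weight of each arc is the score of the families that it contributes. ∎

**Lemma 2.** For every polytree $\mathcal P\subseteq\mathcal F$, some path from $(\emptyset,\emptyset)$ has weight at least the score of $\mathcal P$.

*Proof.* Root every component of the incidence forest of $\mathcal P$ at a vertex of $V$. In this proof, "child" and "descendant" refer to this rooted forest and not to the directions of the arcs. For $u\in V$, let $Des(u)$ be the set of its strict descendants in $V$. Call $u$ *small* if $|Des(u)|<q$, and *large* otherwise.

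We process the components one after another. For a component with root $r$, we use Start on $r$ and call Visit$(r)$.

Procedure Visit$(u)$:

1. If $u\in T$ and $u$ is not the head of one of its child families, close $u$.
2. Process the child families $e=(v,D)$ of $u$, beginning with the one whose head is $u$ if it exists:
   - Add $e$ with $p=u$.
   - Scan $D$. Finish each small $y\in D\setminus\{u\}$ with $R=Des(y)$, and postpone each large one. Then use End.
   - Call Visit$(y)$ for every $y\in V(e)\setminus\{u\}$ that was not finished.

We check that these are arcs of $\Gamma$. When Visit$(u)$ begins, $u$ is covered and no vertex of $Des(u)$ is covered. Different children have disjoint subtrees. Hence $V(e)\cap S=\{u\}$ whenever $e$ is added, and $Des(y)\cap S=\emptyset$ whenever $y$ is finished.

Suppose that $u$ is the head of one of its child families. Since heads are distinct, $u$ is not the head of the family above it. Thus $u$ is a root or was postponed, and in either case it entered $T$. It can leave $T$ only during Visit$(u)$, so it is open when its own family is added.

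It remains to bound $|T|$. An open vertex $y$ is removed from $T$ by the first arc used in Visit$(y)$, and no descendant of $y$ is covered before that arc. Therefore no open vertex has a covered descendant. As $T\subseteq S$, the sets $Des(y)$ for $y\in T$ are pairwise disjoint. Except immediately after Start, when $|T|=1$, all open vertices are large. It follows that $|T|\le n/q\le q$. Every open vertex is eventually visited, so $T$ is empty when the next component starts.

Each family of $\mathcal P$ is either added individually or lies below exactly one finished vertex $y$. The families below $y$ form a polytree inside $Des(y)\cup\{y\}$, so their score is at most the weight of the finishing arc. The lemma follows. ∎

**Theorem 1.** Polytree learning with real scores can be solved in time
$$2^{O(\sqrt n\log n)}\Bigl(2^n+\sum_{e\in\mathcal F}2^{\,n-|V(e)|}\Bigr).$$
This is at most $2^{n+O(\sqrt n\log n)}m$, and it is at most $3^{n+o(n)}$ for every $m$.

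*Proof.* Correctness follows from Lemmas 1 and 2.

There are at most $(n+1)^q$ choices of $T$. Hence there are at most $2^n(n+1)^q$ main states, each with at most $n$ Start or Close arcs.

Fix a family $e$. Exactly $2^{n-|V(e)|}$ sets $S$ contain $V(e)$, and for each $p\in V(e)$, equally many satisfy $S\cap V(e)=\{p\}$. Thus $e$ accounts for $2^{n-|V(e)|}n^{O(q)}$ scan states and Add arcs, which can be listed directly. Each scan state has $n^{O(q)}$ outgoing arcs.

A maximum-weight path in an acyclic digraph can be found in time linear in its size, which gives the first bound. For the last one, summing over all possible families gives
$$n\sum_{j\ge1}\binom{n-1}{j}2^{n-1-j}\le n3^{n-1}.\qquad∎$$

## 4 Conditional optimality of the base 2

A conditional lower bound for polytrees of bounded in-degree was given in [9]. Since then, subexponential algorithms have been announced for several standard sources of hardness, including Set Cover with sets of constant size [11]. We therefore include a short reduction from the version with sets of logarithmic size, using the standard device of grouping sets [4].

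The *Log-Set Cover Conjecture* of Krauthgamer and Trabelsi [14] states that for every $\varepsilon>0$ there is a constant $\Delta$ such that Set Cover on $N$ elements, with sets of size at most $\Delta\log N$, cannot be solved in time $2^{(1-\varepsilon)N}$ times a polynomial in the input size. To our knowledge, it remains open.

**Theorem 2.** Under the Log-Set Cover Conjecture, polytree learning has no $(2-\varepsilon)^n|I|^{O(1)}$-time algorithm for any $\varepsilon>0$. This holds even for integer scores in $[0,n^2]$ and $m=2^{o(n)}$.

*Proof.* Consider a Set Cover instance on a universe $U$ of size $N$, with distinct sets of size at most $\Delta\log N$. We may assume that a cover exists. Let $\tau\le N$ be the minimum size of a cover, and put $g=\lceil\sqrt N\rceil$.

For $X\subseteq U$, let $c(X)$ be the minimum number of input sets needed to cover $X$. We list all nonempty $X$ with $c(X)\le g$, together with their values $c(X)$, by enumerating the subsets of all unions of at most $g$ input sets. This takes $2^{O(\sqrt N\log^2N)}$ time.

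Let $V=U\cup\{z,v_1,\dots,v_g\}$. For each listed $X$ and each $j$, create the family $(v_j,X\cup\{z\})$ with score $(N+1)|X|-c(X)$.

If two families with different heads share an element of $U$, then that element, the two heads, and $z$ form a cycle. Conversely, families with distinct heads and pairwise disjoint sets $X$ form a polytree. Thus polytrees correspond to packings of at most $g$ listed sets.

A packing that misses an element of $U$ has score at most $(N+1)(N-1)$, which is less than $(N+1)N-\tau$. A packing that covers $U$ has score at most $(N+1)N-\tau$. This value is attained by dividing an optimal cover into at most $g$ groups of at most $g$ sets, and assigning each element to one group that covers it. Hence the optimal score determines $\tau$.

We have $n=N+o(N)$ and $|I|=2^{o(N)}$. The assumed algorithm would therefore solve Set Cover in $(2-\varepsilon)^N2^{o(N)}$ time for every constant $\Delta$. ∎

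## 5 An $O^*(2^n)$-time algorithm for summation and for small integer scores

Let $K$ be a commutative ring with identity. Suppose that each family $(v,D)$ has a weight $a_v(D)\in K$, which is zero if the family is not listed, and set $a_v(\emptyset)=1$. The *weight* of a polytree is the product of the weights of its families. We compute the sum $Z$ of the weights of all polytrees.

We work in the algebra
$$\mathcal A=K[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2).$$
Write $x^D=\prod_{u\in D}x_u$. An element of $\mathcal A$ is stored as the table of its $2^n$ coefficients. Multiplication in $\mathcal A$ is subset convolution, which takes $O(n^22^n)$ additions, subtractions, and multiplications in $K$ [2]. Let $\pi_v$ be the homomorphism that sets $x_v=0$.

The main step is to substitute a generating function for every variable of a score table. Expanding the monomials separately is too slow. Substituting the variables one after another is incorrect, since later substitutions also act on the results of earlier ones. The next lemma compensates for this effect in advance.

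**Lemma 3.** Let $g_1,\dots,g_n\in\mathcal A$ have constant term 1, and let $\Phi$ be the $K$-algebra homomorphism with $\Phi(x_i)=x_ig_i$ for all $i$. After preprocessing with $O(n^2)$ operations in $\mathcal A$, we can compute $\Phi(f)$ for any $f\in\mathcal A$ with $O(n)$ operations in $\mathcal A$.

*Proof.* The map $\Phi$ is well defined because $(x_ig_i)^2=0$.

Call a homomorphism $E$ *elementary in $x_i$* if it fixes all other variables and $E(x_i)=x_ih$, where $h$ has constant term 1 and does not involve $x_i$. Write $f=f_0+x_if_1$ with $f_0$ and $f_1$ free of $x_i$. Then $E(f)=f_0+x_ihf_1$, so applying $E$ takes $O(1)$ operations.

Since $(1-h)^{n+1}=0$, the element $h$ has the inverse $\sum_{j=0}^n(1-h)^j$. It takes $O(n)$ operations to compute and does not involve $x_i$. Hence $E$ is invertible, and its inverse is the elementary map $x_i\mapsto x_ih^{-1}$. Both maps preserve constant terms.

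Let $\Phi_i$ send $x_j$ to $x_jg_j$ for $j\le i$ and fix $x_j$ for $j>i$. Thus $\Phi_0$ is the identity and $\Phi_n=\Phi$. We construct elementary maps $E_1,\dots,E_n$ such that
$$\Phi_i=E_1\circ\cdots\circ E_i.$$
Given $E_1,\dots,E_{i-1}$, compute
$$h_i=\pi_i\bigl(\Phi_{i-1}^{-1}(g_i)\bigr)=\pi_i\bigl(E_{i-1}^{-1}(\cdots E_1^{-1}(g_i)\cdots)\bigr),$$
and let $E_i$ be the elementary map $x_i\mapsto x_ih_i$. Since $x_i^2=0$, we have $x_ih_i=x_i\Phi_{i-1}^{-1}(g_i)$. Since $\Phi_{i-1}$ fixes $x_i$, it follows that
$$\Phi_{i-1}(E_i(x_i))=x_ig_i.$$
For $j\ne i$, we have $\Phi_{i-1}(E_i(x_j))=\Phi_{i-1}(x_j)=\Phi_i(x_j)$. Therefore $\Phi_i=\Phi_{i-1}\circ E_i$.

Computing $h_i$ and $h_i^{-1}$ takes $O(n)$ operations for each $i$. To obtain $\Phi(f)$, we apply $E_n,E_{n-1},\dots,E_1$ in this order. ∎

We now define the generating functions. A *piece* is a pair $H=(X,\mathcal P)$, where $X\subseteq V$ is nonempty and $\mathcal P$ is a polytree inside $X$ whose skeleton connects $X$. Its weight $a(H)$ is the weight of $\mathcal P$. For $v\in V$, let
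$$P_v=\sum_{H=(X,\mathcal P):\ v\in X}a(H)\,x^{X\setminus\{v\}}.$$
Let $Q_v$ be the same sum restricted to pieces in which $v$ has no parents. Both have constant term 1. For distinct $c,v\in V$, the input directly gives
$$F_v=\sum_{D\subseteq V\setminus\{v\}}a_v(D)\,x^D,\qquad F_{c,v}=\sum_{D:\ v\in D\subseteq V\setminus\{c\}}a_c(D)\,x^{D\setminus\{v\}}.$$

**Lemma 4.** Let $\Phi$ be the substitution $x_u\mapsto x_uP_u$ for all $u$. For every $v\in V$,
$$Q_v=\pi_v\Bigl(\prod_{c\ne v}\bigl(1+x_cQ_c\,\Phi(F_{c,v})\bigr)\Bigr),\tag{1}$$
$$P_v=\pi_v\bigl(Q_v\,\Phi(F_v)\bigr).\tag{2}$$

*Proof.* A product of monomials survives in $\mathcal A$ exactly when their vertex sets are pairwise disjoint. It then survives $\pi_v$ exactly when none of these sets contains $v$.

For (2), take a piece containing $v$, and let $D$ be the parent set of $v$, possibly empty. Deleting the arcs into $v$ leaves $|D|+1$ vertex-disjoint pieces. One contains $v$, which now has no parents, and each of the others contains one $u\in D$. Conversely, adding these arcs to any such disjoint pieces gives a piece. This is a bijection, and the weight of the whole is $a_v(D)$ times the weights of the parts. The contribution of $D$ to $P_v$ is therefore
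$$\pi_v\Bigl(Q_v\,a_v(D)\prod_{u\in D}x_uP_u\Bigr).$$
Summing over $D$ gives (2).

For (1), take a piece in which $v$ has no parents. Let $C$ be the set of vertices that have $v$ as a parent, and let $D_c\ni v$ be the parent set of $c\in C$. Deleting $v$ from the skeleton of the piece leaves one component for each $c\in C$. In that component, delete the remaining arcs into $c$. This leaves one piece containing $c$, in which $c$ has no parents, and one piece for each $u\in D_c\setminus\{v\}$.

Conversely, any choice of $C$, of the sets $D_c$, and of such pairwise disjoint pieces avoiding $v$ determines a unique piece in which $v$ has no parents. The choices belonging to one $c\in C$ have the generating function
$$x_cQ_c\sum_{D_c\ni v}a_c(D_c)\prod_{u\in D_c\setminus\{v\}}x_uP_u=x_cQ_c\,\Phi(F_{c,v}).$$
Multiplying over $c\in C$, summing over $C$, and applying $\pi_v$ gives (1). ∎

**Theorem 3.** The sum $Z$ of the weights of all polytrees can be computed with $O(n^62^n)$ additions, subtractions, and multiplications in $K$.

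*Proof.* We maintain approximations $\tilde P_v$ and $\tilde Q_v$, all initially 1. In each round, let $\tilde\Phi$ be the substitution $x_u\mapsto x_u\tilde P_u$. We compute new values $\tilde Q_v$ from (1), using $\tilde\Phi$ and the old values $\tilde Q_c$. We then compute new values $\tilde P_v$ from (2), using $\tilde\Phi$ and the new values $\tilde Q_v$.

We claim that after $t$ rounds, all coefficients of degree at most $t$ are correct. This holds for $t=0$. If it holds for $t$, then $x_u\tilde P_u$ and $x_c\tilde Q_c$ are correct up to degree $t+1$. The right-hand side of (1) is obtained from these elements by sums, products, and $\pi_v$. Hence the new $\tilde Q_v$ is correct up to degree $t+1$. The same then follows for the new $\tilde P_v$ from (2). Thus $n-1$ rounds give every $P_v$ exactly.

The constant terms are always 1, so Lemma 3 applies in every round. A round applies $\tilde\Phi$ to $O(n^2)$ elements and takes $O(n^3)$ operations in $\mathcal A$. All rounds together take $O(n^4)$ operations in $\mathcal A$, which is $O(n^62^n)$ operations in $K$.

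Finally, every polytree splits uniquely into pieces whose vertex sets partition $V$. Indexing each piece by its smallest vertex shows that $Z$ is the coefficient of $x^V$ in
$$\prod_{v=1}^n\Bigl(1+x_v\,P_v\big|_{x_1=\cdots=x_{v-1}=0}\Bigr).$$
Computing this product takes $O(n)$ further operations in $\mathcal A$. ∎

**Theorem 4.** Polytree learning with integer scores in $[0,W]$, where $W\ge2$, can be solved in $O^*(2^nW\log W)$ time, regardless of $m$.

*Proof.* Let $B=2^{n^2}$, which exceeds the number of polytrees. Give each listed family $e$ the weight $B^{s(e)}$. In the base-$B$ expansion of the integer $Z$, the digit at position $j$ counts the polytrees of score $j$. The highest nonzero position is therefore the optimal score.

Since $Z<B^{nW+1}$, we may apply Theorem 3 over the integers modulo $B^{nW+1}$. Ring elements have $O(n^3W)$ bits, so each ring operation takes $O^*(W\log W)$ time with fast integer multiplication.

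To recover a solution, consider the vertices $v$ in turn and divide the remaining families with head $v$ into two halves. An optimal polytree uses at most one of these families. Hence one of the halves can be deleted without changing the optimum, and one evaluation identifies such a half. When a single family with head $v$ remains, delete it too if this preserves the optimum. After $O(n^2)$ evaluations, every remaining family belongs to every optimal polytree of the remaining instance. The remaining families thus form an optimal polytree. ∎

For $W=n^{O(1)}$ and complete score tables, this bound is optimal up to a factor polynomial in $n$. Indeed, a deterministic algorithm must read all $n(2^{n-1}-1)$ scores of the all-zero table, because raising any one of them changes the optimum.

**Corollary 1.** For real scores and $0<\varepsilon\le1/2$, a polytree whose score is at least $1-\varepsilon$ times the optimum can be found in $O^*(2^n\varepsilon^{-1}\log\varepsilon^{-1})$ time.

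*Proof.* Delete all families with nonpositive score, and return the empty polytree if none remains. Otherwise, let $s_{\max}$ be the largest score. A single family is a polytree, so the optimum is at least $s_{\max}$. Rounding every score down to a multiple of $\varepsilon s_{\max}/n$ lowers the score of any polytree by at most $\varepsilon s_{\max}$. Apply Theorem 4 with $W=\lceil n/\varepsilon\rceil$. ∎

## 6 A $2^nn^{O(w\log n)}$-time algorithm for networks of treewidth $w$

The *moral graph* of a set of families is the graph on $V$ obtained by making each $V(e)$ a clique. Given $w\ge1$, we seek a maximum-score subset of $\mathcal F$ with distinct heads whose arcs form a DAG and whose moral graph has treewidth at most $w$. We assume that every listed parent set has size at most $w$, since larger ones cannot be used.

As in [13], we certify acyclicity by ordering the bags of a tree decomposition. We build the decomposition in a single traversal. Visiting the smaller subtree first, as in register allocation for expression trees [18], keeps the number of unfinished bags logarithmic.

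A *task* is a pair $(B,O)$, where $B$ is a sequence of at most $w+1$ distinct vertices and $O$ is a subset of them. The vertices of $O$ are those that may become heads within this task. A *state* consists of a set $S\subseteq V$ and a stack of tasks. Initially, $S$ is empty and the stack contains one task with empty $B$. The following moves act on the top task $(B,O)$.

1. **Introduce.** If $|B|\le w$, insert a vertex $v\notin S$ anywhere in $B$, and add it to $O$ and to $S$.
2. **Forget.** Delete a vertex from $B$, and from $O$ if it is there.
3. **Choose.** Select $(v,D)\in\mathcal F$ such that $v\in O$ and all vertices of $D$ occur before $v$ in $B$. Delete $v$ from $O$ and gain the score of the family.
4. **Split.** Replace the task by $(B,O_1)$ and $(B,O_2)$, where $O$ is the disjoint union of $O_1$ and $O_2$.
5. **Discard.** Remove the task.

**Lemma 5.** The families chosen in any sequence of moves from the initial state form a feasible network.

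*Proof.* A vertex is introduced at most once. Afterwards, it belongs to the set $O$ of at most one task, and Choose removes it from that set. Hence the heads are distinct.

We maintain a linear order on $S$ in which every sequence $B$ is increasing. When $v$ is introduced, we insert it into this order at a position consistent with its position in $B$. No other task contains $v$, so the invariant is preserved. All chosen arcs go forward in this order, so they form a DAG.

The history of the tasks is a rooted tree whose bags are the sequences $B$. Since each vertex is introduced only once, the bags containing it form a connected subtree. Every chosen family lies in a bag. Adding singleton bags for the vertices outside $S$ gives a tree decomposition of the moral graph of width at most $w$. ∎

**Lemma 6.** Every feasible network can be produced by $O(n^2)$ moves during which the stack has height $O(\log n)$.

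*Proof.* The moral graph has a nice tree decomposition of width at most $w$ with $N=O(n^2)$ nodes and an empty root bag [5, Chapter 7]. In such a decomposition, every node has at most two children. A node with two children has the same bag as both, and the bag of a node with one child differs from the child's bag in one vertex.

Order all bags according to one topological order of the network. Each $V(e)$ is a clique of the moral graph, so we can assign each family $e$ to a node whose bag contains $V(e)$.

We traverse the decomposition depth first. On reaching a node $t$, the top task has the bag of $t$ as its sequence $B$. Its set $O$ contains every vertex of this bag whose own family is assigned to the subtree of $t$. We first choose the families assigned to $t$, and then continue as follows.

- If $t$ is a leaf, we discard the task.
- If $t$ has one child, we use Introduce or Forget. A vertex to be introduced is not yet in $S$, because the bags containing it have a unique topmost node.
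- If $t$ has two children, we use Split and first visit the child whose subtree has fewer nodes, breaking ties arbitrarily. Its task receives the vertices of $O$ whose families are assigned to its subtree. The other task receives the rest of $O$.

Each case preserves the stated property of $O$, and at most $N+n$ moves are used.

Every waiting task belongs to an ancestor at which we entered the smaller subtree. Each such step at least halves the number of nodes in the current subtree. The stack therefore has height at most $1+\log_2N$. ∎

**Theorem 5.** An optimal Bayesian network of treewidth at most $w$ can be found in $2^nn^{O(w\log n)}$ time for real scores. This is $2^{n+o(n)}$ whenever $w=o(n/\log^2n)$.

*Proof.* There are at most $(2n+1)^{w+1}$ tasks. Restricting the stack to the height in Lemma 6 leaves $2^nn^{O(w\log n)}$ states, each with $2^{O(w)}n^{O(1)}$ moves. For $j=0,1,\dots,O(n^2)$, we compute the maximum score with which each state can be reached in $j$ moves. By Lemmas 5 and 6, the largest value found is the optimum. Tracing back the moves gives an optimal network. ∎

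## 7 Concluding remarks

Polytrees with arbitrary in-degrees can be learned with exponential base 2, and no smaller base is possible under the Log-Set Cover Conjecture. For summation and for polynomially bounded integer scores, $O^*(2^n)$ operations suffice even when every parent set is scored.

Two gaps remain for exact optimization with real scores. First, we do not know whether the factor $2^{O(\sqrt n\log n)}$ in Theorem 1 can be replaced by a polynomial in the input size. Second, on complete score tables Theorem 1 gives only $3^{n+o(n)}$ time. The method of Section 5 does not directly help with either gap, since Lemma 3 uses subtraction and so does not apply over the $(\max,+)$ semiring.
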